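\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathcal{C}}

\title{Congruence preserving functions on multiplicative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of Ruzsa's conjecture on congruence preserving functions for every
finitely generated multiplicative semigroup of positive integers of rank at least two.
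For a geometric progression $\{q^n\}$ we prove it with the constant $1/4$ in place of the
expected constant $3/\pi^2$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A function $f:X\to\Z$ on an infinite set $X$ of positive integers is \emph{congruence
preserving} if $x-y$ divides $f(x)-f(y)$ for all $x,y\in X$. Polynomials with integer
coefficients have this property. The values of such a function below $x$ determine $f(x)$ modulo
\[
L(x)=L_X(x):=\lcm\{x-y \mid y\in X,\ y<x\},
\]
and impose no other condition on it. Hence uncountably many congruence preserving functions satisfy
$|f(x)|\leqslant L(x)$; this is Hall's construction \cite{H} (cf. Lemma \ref{basic}).
When $X$ consists of all positive integers we have $L(x)=e^{x+o(x)}$, and Ruzsa \cite{R} conjectured that
the construction is optimal: if $|f(x)|\ll L(x)^\theta$ with $\theta<1$, then $f$ is a polynomial.
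Perelli and Zannier \cite{PZ} showed that such an $f$ satisfies a linear recurrence with polynomial
coefficients, and Zannier \cite{Z} obtained the conjecture for $\theta<3/4$.
See \cite{DR,D} for later results.

The same question can be asked for sparse sets $X$, as in the theory of integer-valued entire
functions \cite{B1}. Congruence conditions on geometric progressions and on more general sparse
sets were studied by B\'ezivin \cite{B3} and Pila \cite{P1,P2}, together with the
corresponding problem for entire functions. We do not know of a result in these works which reaches
Hall's bound for arbitrary functions on $X$.

In this paper $X$ is a finitely generated multiplicative semigroup of rank $r$
(cf. Definition \ref{def semigroup}). Then $\log L(x)$ has order $(\log x)^{r+1}$.
For $r\geqslant2$ we prove the analogue of Ruzsa's conjecture, in a stronger form.

\begin{Theorem}\label{main}
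Let $X$ be a finitely generated multiplicative semigroup of positive integers of rank
$r\geqslant 2$, and let $f:X\to\Z$ be congruence preserving. If
\begin{equation}\label{hyp}
\frac{\log L(x)-\log^+|f(x)|}{(\log x)^{r+1/2}}\longrightarrow+\infty
\qquad(x\in X,\ x\to\infty),
\end{equation}
then $f$ is given by a polynomial in $\Q[x]$. In particular this holds if
$|f(x)|\ll L(x)^\theta$ with $\theta<1$, and it is false for $\theta=1$.
\end{Theorem}

For $X=\{q^n\mid n\geqslant0\}$, with an integer $q\geqslant2$, the growth is measured by
\[
\lambda(f):=\limsup_{n\to\infty}\frac{\log^+|f(q^n)|}{n^2\log q},
\]
and Hall's bound corresponds to $\lambda(f)=3/\pi^2=0.3039\ldots$.

\begin{Theorem}\label{rank one}
Let $X=\{q^n\mid n\geqslant0\}$.

\noindent(i) For $0\leqslant\lambda<3/\pi^2$, the congruence preserving functions with
$\lambda(f)\leqslant\lambda$ form a $\Z[x]$-module of rank at most $(6/\pi^2-2\lambda)^{-1}$.

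\noindent(ii) Let $f$ be congruence preserving, with $\lambda(f)<3/\pi^2$, and not given by a
polynomial in $\Q[x]$. Then $\lambda(f)\geqslant1/4$. Moreover $2\lambda(f)=a/b$ for some positive
integers $a,b$ with
\[
\frac ab\geqslant\frac6{\pi^2}-\frac1{b+1}.
\]
\end{Theorem}

Thus in rank one we fall short of the expected statement: we do not exclude non-polynomial
functions with $1/4\leqslant\lambda(f)<3/\pi^2$. Their exponents can accumulate only at $3/\pi^2$.

The strategy of producing a linear functional equation first is that of \cite{PZ}. The finiteness of
the rank in Theorem \ref{rank one} (i) is the direct analogue of their theorem, and the idea of
bounding the order of the equation in terms of the growth is used in \cite{Z}.
We work with determinants divisible by values of $L$, as is done with Hankel determinants in
\cite{D}. In rank at least two, the solutions of the functional equations are so much smaller than
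$L$ that the argument applies again to all powers of $f$. No asymptotic formula for $\log L(x)$ is needed.

The paper is arranged in the following way. The notation is fixed in \S\ref{sec def}. We estimate $L$ in
\S\ref{sec lcm} and obtain linear relations among functions of small growth in \S\ref{sec det}.
These are combined in \S\ref{sec end} to prove Theorems \ref{main} and \ref{rank one}.

\section{Definitions}\label{sec def}

This section introduces the sets and the rings of functions that we use, with their elementary properties.

We put $\log^+t=\log\max(1,t)$. The letters $\Lambda$, $\mu$, $\varphi$ denote the functions of von Mangoldt,
M\"obius and Euler, and $\Phi_d$ is the $d$-th cyclotomic polynomial. An empty least common multiple
is $1$.

\begin{Definition}\label{def semigroup}
A \emph{finitely generated multiplicative semigroup} is the set $X$ of all products, including the
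empty one, of a finite non-empty set of integers $\geqslant2$, its \emph{generators}. Its \emph{rank} is
the rank of the subgroup of $\Q^\times$ that it generates. We put $N(t):=\sharp\{y\in X\mid y<t\}$.
\end{Definition}

\begin{Definition}
We denote by $\CP(X)$ the ring of congruence preserving functions $X\to\Z$. It is a $\Z[x]$-algebra.
If $X$ is a semigroup and $b\in X$, then $\CP(X)$ is stable under $f(x)\mapsto f(bx)$.
\end{Definition}

\begin{Lemma}\label{basic}
Let $X$ be an infinite set of positive integers and $f\in\CP(X)$.

\noindent(i) If $f(y)=0$ for all $y\in X$ with $y<x$, then $L(x)$ divides $f(x)$.

\noindent(ii) If $f$ agrees with $P\in\Q[x]$ on an infinite subset of $X$, then $f=P$ on $X$.

\noindent(iii) Uncountably many $g\in\CP(X)$ satisfy $|g(x)|\leqslant L(x)$ for all $x\in X$.
\end{Lemma}

\begin{proof}
(i) is immediate from the definition.

(ii) Choose $d\geqslant1$ with $dP\in\Z[x]$. Then $d(f-P)\in\CP(X)$. Its value at any $x$ is divisible by
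$x-y$ for arbitrarily large $y$, so it is zero.

(iii) Suppose that $g$ has been defined below $x$. The congruences $g(x)\equiv g(y)\pmod{x-y}$ for
$y<x$ are pairwise compatible, because $\gcd(x-y,x-y')$ divides $y-y'$ and hence $g(y)-g(y')$.
They define a class modulo $L(x)$, which has at least two elements in $[-L(x),L(x)]$.
So there are at least two choices at each step.
\end{proof}

\section{Size of the least common multiple of the differences}\label{sec lcm}

Here we show that $\log L$ is large and varies slowly under dilation, as needed in \S\ref{sec det} and \S\ref{sec end}.
Let $X$ be a finitely generated multiplicative semigroup of rank $r\geqslant1$. Implied constants
depend on $X$, and on $b$ where it occurs.

\begin{Lemma}\label{regular}
Let $b\in X$.

\noindent(i) For $t\geqslant1$ we have $N(t)\ll(1+\log t)^r$ and $N(bt)-N(t)\ll(1+\log t)^{r-1}$.

\noindent(ii) There is a constant $A$ such that, for all $x\in X$ and $j\geqslant0$,
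\[
\log L(b^jx)\leqslant\log L(x)+Aj(1+j+\log x)^r.
\]
\end{Lemma}

\begin{proof}
(i) Fix a basis of the group generated by $X$. An element $y<t$ of $X$ is a product of at most
$\log t/\log2$ generators, so its $r$ coordinates are $O(\log t)$. This gives the first bound. If
$t\leqslant y<bt$ and the first $r-1$ coordinates of $y$ are fixed, the last one has $O(1)$ possible values.
This gives the second.

(ii) If $y=by'$ with $y'\in X$ and $y'<x$, then $bx-y$ divides $bL(x)$. There are $N(bx)-N(x)$ other
elements $y<bx$ in $X$. Hence
\[
L(bx)\leqslant b\,L(x)\,(bx)^{N(bx)-N(x)},
\]
and so $\log L(bx)\leqslant\log L(x)+O((1+\log x)^r)$ by (i). We apply this $j$ times.
\end{proof}

\begin{Proposition}\label{lower}
For large $x\in X$ we have $(\log x)^{r+1}\ll\log L(x)\ll(\log x)^{r+1}$.
\end{Proposition}

\begin{proof}
The upper bound follows from $L(x)\leqslant x^{N(x)}$. For the lower bound, choose multiplicatively
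independent $a_1,\dots,a_r\in X$ and put $a=a_1\cdots a_r$. Let $B=\lfloor\eta\log x\rfloor$,
where $0<\eta<1/(2\log a)$ will be fixed below, and let
\[
Y=\{a_1^{n_1}\cdots a_r^{n_r}\mid 0\leqslant n_i<B\}.
\]
For large $x$, every $y\in Y$ satisfies $y\leqslant a^B\leqslant x/2$. For a prime power $d$, let
$n(d)$ be the number of $y\in Y$ with $d\mid x-y$. Then
\[
\sum_dn(d)\Lambda(d)=\sum_{y\in Y}\log(x-y)\geqslant B^r\log(x/2),
\qquad
\log L(x)\geqslant\sum_{n(d)\geqslant1}\Lambda(d).
\]
Therefore
\begin{equation}\label{defect}
\log L(x)\geqslant B^r\log(x/2)-E,\qquad
E:=\sum_{k=2}^{B^r}\ \sum_{n(d)\geqslant k}\Lambda(d).
\end{equation}
We bound the contributions to $E$ of two kinds of $d$.
\begin{itemize}
\item Let $d$ be a power of a prime dividing $a$. If $n(d)\geqslant2$, then $d$ divides a non-zero
difference of two elements of $Y$, so $d\leqslant a^B$. These $d$ contribute $O(B^{r+1})$.
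\item Let $d$ be prime to $a$, with $n(d)\geqslant k\geqslant2$. Put $h=\lceil k^{1/r}\rceil-1$, so that
$h^r<k$ and $h\geqslant k^{1/r}/2$. Cut $[0,B)^r$ into $h^r$ equal cubes. Two of the $n(d)$ exponent
vectors lie in the same cube. Their difference $v\neq0$ satisfies $\max|v_i|\leqslant H_k:=2Bk^{-1/r}$, and
$d$ divides the non-zero integer
\[
\prod_{v_i>0}a_i^{v_i}-\prod_{v_i<0}a_i^{-v_i},
\]
whose absolute value is at most $a^{H_k}$. There are at most $(3H_k)^r$ non-zero vectors $v$ of this
size. So, for a given $k$, the sum of $\Lambda(d)$ over these $d$ is at most $3^rH_k^{r+1}\log a$.
As $\sum_kk^{-1-1/r}$ converges, these $d$ also contribute $O(B^{r+1})$.
\end{itemize}
Thus $E\leqslant C_1B^{r+1}$ with $C_1$ independent of $\eta$. We take $\eta<1/(2C_1)$ and conclude by
\eqref{defect}.
\end{proof}

In rank one the exact constant is classical. We include the short proof.

\begin{Lemma}\label{cyclotomic}
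Let $X=\{q^n\mid n\geqslant 0\}$ and $\ell(n):=\prod_{1\leqslant d\leqslant n}\Phi_d(q)$. Then $\ell(n)$ is prime to $q$,
we have $\ell(n)\mid L(q^n)\mid q^n\ell(n)$, and
\[
\log_q\ell(n)=\bigl(3/\pi^2+o(1)\bigr)n^2.
\]
\end{Lemma}

\begin{proof}
Each $\Phi_d(q)$ divides $q^d-1$, so it is prime to $q$. The identity
$q^n-q^{n-m}=q^{n-m}\prod_{d\mid m}\Phi_d(q)$ shows that $L(q^n)$ divides $q^n\ell(n)$.

Let $p$ be a prime dividing $\ell(n)$, and let $e$ be the order of $q$ modulo $p$. The integers $d\leqslant n$ with
$p\mid\Phi_d(q)$ have the form $ep^j$, so they all divide the largest of them, say $m$.
Hence the $p$-part of $\ell(n)$ divides $q^m-1$, which divides $L(q^n)$.

Finally $\Phi_d(q)q^{-\varphi(d)}=\prod_{k\mid d}(1-q^{-k})^{\mu(d/k)}$ lies between $1/4$ and $4$, and
$\sum_{d\leqslant n}\varphi(d)\sim3n^2/\pi^2$.
\end{proof}

\section{Linear relations among functions of small growth}\label{sec det}

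We construct a non-zero determinant with a large divisor and compare it with its size.
The resulting relations are the functional equations used in \S\ref{sec end}.

\begin{Lemma}\label{triangular}
Let $g_1,\dots,g_M\in\CP(X)$ be linearly independent over $\Z$. There are
$x_1<\dots<x_M$ in $X$ such that $\det(g_i(x_k))_{i,k}$ is a non-zero multiple of
$L(x_1)\cdots L(x_M)$.
\end{Lemma}

\begin{proof}
Let $x_1$ be the first point of $X$ at which some $g_i$ is non-zero. After a change of basis in
$\mathrm{GL}_M(\Z)$ we may assume that $g_2,\dots,g_M$ vanish at $x_1$. We repeat this with
$g_2,\dots,g_M$, and so on. We obtain a basis in which the first point where $g_k$ is non-zero is $x_k$,
with $x_1<\dots<x_M$. The determinant has changed at most by a sign, and it is now
$\prod_kg_k(x_k)$. Lemma \ref{basic} (i) gives the result.
\end{proof}

\begin{Proposition}\label{dependence}
Let $X$ be a finitely generated multiplicative semigroup of rank $r\geqslant1$, let
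$f_0,f_1,f_2,\ldots\in\CP(X)$, and let $A>0$. Assume that for every $K\geqslant1$ there is a constant $C_K$
such that, for all $j\geqslant0$ and $x\in X$,
\begin{equation}\label{family}
\log^+|f_j(x)|\leqslant\log L(x)-K(\log x)^{r+1/2}+Aj(1+j+\log x)^r+C_K.
\end{equation}
Then the $f_j$ are linearly dependent over $\Z[x]$.
\end{Proposition}

\begin{proof}
Suppose that they are independent. Let $J$ be a large integer, and put $D=J^{2r-1}$ and $M=JD=J^{2r}$.
We apply Lemma \ref{triangular} to the $M$ functions $x^if_j(x)$ with $0\leqslant i<D$ and $0\leqslant j<J$.
Write $\log x_k=J^2\tau_k$. By \eqref{family}, each entry in the $k$-th column of the determinant has
absolute value at most
\[
L(x_k)\exp\bigl(C_K-J^{2r+1}G_K(\tau_k)\bigr),\qquad
G_K(\tau):=K\tau^{r+1/2}-\tau-A(1+\tau)^r.
\]
The determinant has absolute value at least $\prod_kL(x_k)$. Hence
\begin{equation}\label{comparison}
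J^{2r+1}\sum_{k=1}^MG_K(\tau_k)\leqslant M\log M+C_KM.
\end{equation}

By Lemma \ref{regular} (i) we have $k-1\leqslant N(x_k)\ll(1+J^2\tau_k)^r$. So there is $c>0$, depending only
on $X$, such that $\tau_k\geqslant c$ for all $k>M/2$ when $J$ is large. There is also $C_2\geqslant0$,
independent of $K$, such that $G_K\geqslant G_1\geqslant-C_2$ on $[0,\infty)$. Fix $K$ so large that
$G_K\geqslant C_2+2$ on $[c,\infty)$. Then the sum in \eqref{comparison} is at least $M$, and we get
$J^{2r+1}\leqslant2r\log J+C_K$. This is false for large $J$.
\end{proof}

For a geometric progression, the same determinant is also divisible by a large power of $q$. This leads to
an explicit bound.

\begin{Proposition}\label{rank bound}
Let $X=\{q^n\mid n\geqslant0\}$ and $0\leqslant\lambda<3/\pi^2$. If $f_1,\dots,f_R\in\CP(X)$ are linearly
independent over $\Z[x]$ and $\lambda(f_j)\leqslant\lambda$ for all $j$, then
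\[
2\lambda\geqslant\frac6{\pi^2}-\frac1R.
\]
\end{Proposition}

\begin{proof}
If not, we can choose $\varepsilon$ with $1/(2R)<\varepsilon<3/\pi^2-\lambda$. By Lemma \ref{cyclotomic}
there is a constant $C$ such that $|f_j(q^n)|\leqslant\ell(n)q^{C-\varepsilon n^2}$ for all $j$ and $n$.

Let $D$ be large and $M=RD$. Lemma \ref{triangular}, applied to the functions $x^if_j(x)$ with
$0\leqslant i<D$, gives points $x_k=q^{n_k}$ and a non-zero determinant $\Delta$ divisible by
$\prod_k\ell(n_k)$. Put $e_k=\lfloor(k-1)/R\rfloor$. Each term in the expansion of $\Delta$ is, up to
sign, a product of values of the $f_j$ and of $q^{\sum_ki_kn_k}$, where $(i_k)$ is a rearrangement
of $(e_k)$. Since $(n_k)$ is increasing, the rearrangement inequality gives
\[
\sum_k(D-1-e_k)n_k\leqslant\sum_ki_kn_k\leqslant\sum_ke_kn_k.
\]
As the $\ell(n_k)$ are prime to $q$, it follows that
\[
q^{\sum_k(D-1-e_k)n_k}\prod_k\ell(n_k)\leqslant|\Delta|
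\leqslant M!\;q^{\sum_ke_kn_k}\prod_k\ell(n_k)q^{C-\varepsilon n_k^2}.
\]
With $w_k=2e_k-D+1$, this reads
\begin{equation}\label{cubic}
\sum_{k=1}^M(\varepsilon n_k^2-w_kn_k)\leqslant CM+\log_qM!.
\end{equation}

We have $w_k\leqslant e_k\leqslant(k-1)/R\leqslant2\varepsilon(k-1)$. Hence $t\mapsto\varepsilon t^2-w_kt$ is
increasing for $t\geqslant k-1$. Since $n_k\geqslant k-1$, the left-hand side of \eqref{cubic} is at least
\[
\sum_{k=1}^M\bigl(\varepsilon(k-1)^2-w_k(k-1)\bigr)
=\Bigl(\frac\varepsilon3-\frac2{3R}+\frac1{2R}\Bigr)M^3+O(M^2)
=\frac13\Bigl(\varepsilon-\frac1{2R}\Bigr)M^3+O(M^2).
\]
This contradicts \eqref{cubic} for large $D$.
\end{proof}

The following lemma is a form of the classical fact that the growth of a $q$-recurrent sequence is
governed by a Newton polygon (cf. \cite{B2}). We prove the version that we need.

\begin{Lemma}\label{slope}
Let $J\geqslant1$, and let $P,P_0,\dots,P_J\in\Z[x]$ with the $P_j$ not all zero. Let $(u_n)$ be a sequence
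of integers such that
\[
\sum_{j=0}^JP_j(q^n)u_{n+j}=P(q^n)\quad(n\geqslant0),\qquad
s:=\limsup_{n\to\infty}\frac{2\log^+|u_n|}{n^2\log q}\in(0,\infty).
\]
Then $s=(\deg P_i-\deg P_j)/(j-i)$ for some $i<j$ with $P_iP_j\neq0$.
\end{Lemma}

\begin{proof}
Put $v_n=|u_n|q^{-sn^2/2}$. For $P_j\neq0$ and $n$ large, $|P_j(q^n)u_{n+j}|$ lies between two positive
constant multiples of
\[
q^{sn^2/2}\,q^{n(\deg P_j+sj)}\,v_{n+j}.
\]
If the conclusion fails, the numbers $\deg P_j+sj$ with $P_j\neq0$ are distinct. We solve the recurrence for the term where
this number is largest and shift the index. This gives $\eta>0$ such that, for all large $m$,
\begin{equation}\label{dominant}
v_m\leqslant q^{-\eta m}\max_{|i|\leqslant J}v_{m+i}+q^{-sm^2/3}.
\end{equation}

Fix $0<\delta<\min(s/24,\eta/(8J))$. By the definition of $s$, there are arbitrarily large $n$ with
$v_n\geqslant q^{-\delta n^2}$, and for large $n$ we have $v_m\leqslant q^{\delta n^2}$ for all
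$m\in[n/2,3n/2]$. Take such an $n$. If $m\in[n/2,3n/2]$ and $v_m\geqslant v_n$, then the last term of
\eqref{dominant} is at most $q^{-sn^2/12}\leqslant v_m/2$. So there is $m'$ with $|m'-m|\leqslant J$ and
$v_{m'}\geqslant\frac12q^{\eta n/2}v_m$.

Starting from $m=n$, we can take this step $\lfloor n/(2J)\rfloor$ times without leaving $[n/2,3n/2]$.
We reach an index $m$ with
\[
v_m\geqslant q^{(\eta/(4J)-\delta)n^2+O(n)}.
\]
For large $n$ this exceeds $q^{\delta n^2}$, a contradiction.
\end{proof}

\section{End of the proofs of Theorems \ref{main} and \ref{rank one}}\label{sec end}

We treat geometric progressions first, since the general case will be reduced to them.

\begin{proof}[Proof of Theorem \ref{rank one}]
The functions $f\in\CP(X)$ with $\lambda(f)\leqslant\lambda$ form a $\Z[x]$-module $W_\lambda$, which
contains $1$ and is stable under $f(x)\mapsto f(qx)$. Part (i) is Proposition \ref{rank bound}.

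For (ii), put $\lambda=\lambda(f)$ and let $R$ be the rank of $W_\lambda$. The $R+1$ functions
$1,f(x),f(qx),\dots,f(q^{R-1}x)$ are dependent. So
\begin{equation}\label{recurrence}
\sum_{j=0}^{R-1}P_j(x)f(q^jx)=P(x)\qquad(x\in X)
\end{equation}
with $P,P_j\in\Z[x]$ and the $P_j$ not all zero.

Suppose that $R=1$. Then $f=P/P_0$ at all large $x\in X$. Write $P/P_0=Q+S$, with $Q\in\Q[x]$ and $S$ a
rational function vanishing at infinity. The values of $S$ at large $x\in X$ have a common denominator and
tend to $0$. Hence $S=0$, and $f=Q$ by Lemma \ref{basic} (ii). This is excluded, so $R\geqslant2$.

Proposition \ref{rank bound} now gives $2\lambda\geqslant6/\pi^2-1/R>0$. By Lemma \ref{slope}
applied to \eqref{recurrence}, we have $2\lambda=a/b$ with $a\geqslant1$ and $1\leqslant b\leqslant R-1$.
Therefore $a/b\geqslant6/\pi^2-1/(b+1)$.

If $a/b<1/2$, then $a/b\leqslant1/2-1/(2b)$, and so
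\[
\frac6{\pi^2}-\frac12\leqslant\frac1{b+1}-\frac1{2b}\leqslant\frac1{12}.
\]
The last inequality is equivalent to $(b-2)(b-3)\geqslant0$, which holds for every integer $b$. But
$6/\pi^2-1/2>1/10$. Hence $\lambda\geqslant1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{hyp}, for every $K\geqslant1$ there is $C_K$ such that
\[
\log^+|f(x)|\leqslant\log L(x)-K(\log x)^{r+1/2}+C_K\qquad(x\in X).
\]
We apply Proposition \ref{dependence} twice.
\begin{itemize}
\item Let $b$ be a generator of $X$. By Lemma \ref{regular} (ii), the functions $f_j(x)=f(b^jx)$ satisfy
\eqref{family}. So there is a relation
\[
\sum_{j=0}^{J_b}P_{b,j}(x)f(b^jx)=0\qquad(x\in X)
\]
with $P_{b,j}\in\Z[x]$ and $P_{b,J_b}\neq0$. Put $F(t)=\max(1,\max_{x\in X,\,x\leqslant t}|f(x)|)$.

Every large $z\in X$ can be written $z=b^{J_b}x$ for some generator $b$ and some $x\in X$. Then $x$ is also large, so
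$P_{b,J_b}(x)$ is a non-zero integer. The points $b^jx$ with $j<J_b$ are at most $z/2$.
The relation therefore gives $|f(z)|\leqslant z^CF(z/2)$, with $C$ independent of $z$. Hence
$F(t)\leqslant t^CF(t/2)$ for large $t$, and
\begin{equation}\label{square}
\log^+|f(x)|\leqslant A(1+\log x)^2\qquad(x\in X)
\end{equation}
for some constant $A>0$.

\item Now take $f_j=f^j$. As $r\geqslant2$, the bound \eqref{square} gives
$\log^+|f_j(x)|\leqslant Aj(1+j+\log x)^r$. By Proposition \ref{lower}, the function
$\log L(x)-K(\log x)^{r+1/2}$ is bounded below on $X$ for every $K$. So \eqref{family} holds again, and
we obtain a non-trivial relation $\sum_jQ_j(x)f(x)^j=0$ on $X$, with $Q_j\in\Z[x]$.
For large $x$ its leading coefficient is a non-zero integer. Bounding the roots by the
coefficients, we get $|f(x)|\leqslant x^{C'}$ for large $x\in X$.
\end{itemize}
Let $q$ be a generator of $X$. The restriction of $f$ to $\{q^n\mid n\geqslant0\}$ is congruence preserving and has
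$\lambda=0$. By Theorem \ref{rank one} (ii) it is given by a polynomial in $\Q[x]$, and by
Lemma \ref{basic} (ii) this polynomial gives $f$ on all of $X$.

If $|f(x)|\ll L(x)^\theta$ with $\theta<1$, then \eqref{hyp} follows from Proposition \ref{lower}.
The conclusion fails for $\theta=1$ by Lemma \ref{basic} (iii), since $\Q[x]$ is countable.
\end{proof}

\begin{Example}
For $X=\{2^i3^j\mid i,j\geqslant0\}$, the order of $\log L(x)$ is $(\log x)^3$. Uncountably many congruence
preserving functions satisfy $|f(x)|\leqslant L(x)$. For any $\delta>0$, all those which satisfy
\[
|f(x)|\ll L(x)\exp\bigl(-(\log x)^{5/2+\delta}\bigr)
\]
are polynomials.
\end{Example}

\begin{Remark}
(i) Theorem \ref{rank one} also applies to integer sequences satisfying only the congruences
\begin{equation}\label{weak}
u_{n+m}\equiv u_n\pmod{q^m-1},
\end{equation}
because $f(q^n)=q^nu_n$ is then congruence preserving. If $|u_n|\ll q^{\lambda n^2}$ with $\lambda<1/4$,
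we get $u_n=Q(q^n)/q^n$ with $Q\in\Q[x]$. Integrality forces $Q(0)=0$, so $u_n$ is a polynomial in $q^n$.

(ii) The proof of Theorem \ref{main} does not extend to rank one, because the bound \eqref{square} then has
the same order as $\log L(x)$. The function $f(q^n)=q^{n^2}$ shows that this cannot be avoided: it is congruence
preserving and satisfies $f(qx)=qx^2f(x)$.

This function also shows that Hall's construction is not optimal for sequences indexed by $\Z$ and subject to
\eqref{weak}. If the indices are added in the order $0,1,-1,2,-2,\ldots$, the construction gives the growth
$q^{(12/\pi^2+o(1))n^2}$, and $12/\pi^2>1$. We do not know whether a similar example exists on
$\{q^n\mid n\geqslant0\}$ with $1/4\leqslant\lambda(f)<3/\pi^2$.
\end{Remark}

\end{document}
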